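\documentclass[10pt]{amsart}
\usepackage{amssymb,amscd,enumerate}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\bM}{{\mathbb M}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\ok}{{\overline k}}
\newcommand{\ho}{\mathrm{hom}}
\newcommand{\co}{\mathrm{coh}}
\newcommand{\iso}{\xrightarrow{\sim}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\LAlb}{LAlb}
\DeclareMathOperator{\RPic}{RPic}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pro}{Pro}
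\DeclareMathOperator*{\colim}{colim}
\newcommand{\bLAlb}{\overline{\LAlb}}
\newcommand{\bRPic}{\overline{\RPic}}

\newtheorem{Th}{Theorem}
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}[pr]{Lemma}
\newtheorem{cor}[pr]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[1-motives and the derived Albanese over a base]{Hodge realizations of 1-motives and the derived Albanese over a base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Motivic sheaves, 1-motives, mixed Hodge modules.}
\subjclass[2020]{Primary 14F42, 14C30; Secondary 14C22, 14D07.}

\begin{abstract}
Let $S$ be an arbitrary variety over a field $k\subset\bC$. We show that the Hodge realization of motives over $S$, with integral coefficients, commutes with the derived Albanese and Picard functors, taken as pro- and ind-adjoints. For $k=\bC$ it identifies 1-motives over $S$ with the complexes of integral mixed Hodge modules whose stalks have the Hodge types of a 1-motive. We deduce a form of Deligne's conjecture on 1-motives in families, without isogeny. We also determine when the rational derived Albanese of a motive over a complex variety is a constant pro-object, and show that the commutation fails for $n$-motives with $n\geq 2$.
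\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results.}
Fix a subfield $k\subset\bC$ and let $A$ be $\bZ$ or $\bQ$. Let $S$ be a variety over $k$, that is, a separated $k$-scheme of finite type. The category $DM(S;A)$ of geometric \'etale motives over $S$ has three thick subcategories
$$DM_{\ho}(S;A)\supset DM_1(S;A)\subset DM_{\co}(S;A).$$
The first contains the homological motives of smooth $S$-schemes. The second is the category of 1-motives over $S$. The third contains $f_*A(1)$ and $f_!A(1)$ for every morphism of varieties $f:X\to S$.

The Hodge realization $R$ takes values in a category $D(S_\bC;A)$ of complexes of mixed Hodge modules with lattices. It sends the three subcategories to
$$D_{\ho}(S_\bC;A)\supset D_1(S_\bC;A)\subset D_{\co}(S_\bC;A).$$
These are defined by asking that the Hodge types $(p,q)$ of all stalks satisfy $p,q\leq 0$, respectively $-1\leq p,q\leq 0$, respectively $p,q\geq -1$.

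The inclusion of $DM_1$ in $DM_{\ho}$ has a left adjoint $\LAlb$ with values in pro-objects. Its inclusion in $DM_{\co}$ has a right adjoint $\RPic$ with values in ind-objects. A bar denotes the corresponding functors on the Hodge side. Our main result, Theorem \ref{main}, says that both of the following squares commute.
\begin{equation}\label{squares}
\begin{CD}
DM_{\ho} @>{\LAlb}>> \Pro DM_1\\
@V{R}VV @VV{R}V\\
D_{\ho} @>{\bLAlb}>> \Pro D_1
\end{CD}
\qquad\qquad
\begin{CD}
DM_{\co} @>{\RPic}>> \Ind DM_1\\
@V{R}VV @VV{R}V\\
D_{\co} @>{\bRPic}>> \Ind D_1
\end{CD}
\end{equation}
No hypothesis is made on $S$ or on $k$. For $A=\bQ$ the second square involves no ind-objects. We also show that $R$ extends Deligne's realization of Deligne 1-motives over $S$, and that for $k=\bC$ it is an equivalence
\begin{equation}\label{equiv}
R:DM_1(S;A)\iso D_1(S;A).
\end{equation}

As an application, let $f:X\to S$ be any morphism of $k$-varieties. We prove that the largest subobject of $R^if_*\bZ(1)$, or of $R^if_!\bZ(1)$, that lies in $D_1$ is the realization of a canonical 1-motive over $S$. The isomorphism is integral, includes torsion, and respects the $\ell$-adic sheaves on $S$. This is a version in families of the first case of Deligne's conjecture (\cite{d3}, 10.4.1). We do not discuss the other cases or the de Rham realization.

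Two complements mark the limits of the theorem. For $k=\bC$ and $A=\bQ$, the pro-object $\LAlb(M)$ is constant exactly when the Picard number of the fibres of $M$ is a constructible function on $S$ (Theorem \ref{crit}). So an ordinary left adjoint does not exist in general, which settles a question raised in the introduction of \cite{pl}. Secondly, the analogue of (\ref{squares}) for $n$-motives is false for every $n\geq2$ (Proposition \ref{higher}).

For $S=\Spec k$, the comparison with Deligne's realization and the first square for $A=\bQ$ are due to Vologodsky (\cite{vol}, Theorem 3), building on Barbieri-Viale and Kahn \cite{bk}. See also \cite{ab}, and \cite{brs} for Deligne's conjecture. Vologodsky later proved an integral theorem over a field \cite{vol3}. It concerns Nisnevich motives and integral weight filtrations, and is not a special case of ours. Over a base, Pepin Lehalleur \cite{pl} and Vaish \cite{va} showed that the rational functor $\RPic$ takes values in $DM_1$, and Ruimy \cite{ru} studied integral 1-motives. For smooth $S$, Bertolin \cite{ber} showed that admissible variations with the Hodge types of a 1-motive come, up to isogeny, from Deligne 1-motives. The equivalence (\ref{equiv}) allows singular bases and arbitrary constructible complexes, and compares all Ext groups. Its proof does not use her result.

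\subsection{Proofs.}
The central observation is that, over $\bC$, the functor $R$ is bijective on morphisms from $DM_{\ho}$ to $DM_{\co}$. The six operations reduce this to the base $\Spec\bC$, where, as in \cite{bk} and \cite{vol}, it comes down to the Lefschetz $(1,1)$ theorem. A comparison of a similar kind, for Artin motives and the Nori realization, is due to Tubach \cite{t2}. Once $R$ is fully faithful on $DM_1$, essential surjectivity needs checking only for pure variations on small open sets. This proves (\ref{equiv}) and (\ref{squares}) over $\bC$.

For general $k$ we show that every morphism from $DM_{\ho}$ to $DM_{\co}$ factors through a 1-motive in an essentially unique way. It follows that both adjoints commute with extension of scalars. Deligne's conjecture needs a further descent argument, because we control the cohomology sheaves of $\bRPic$ only on a dense open set. Integral statements are reduced to rational and torsion ones, as in \cite{rt1}, \cite{rt2}.

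\subsection{A reading guide.}
Section \ref{real} fixes definitions and lists the results that we quote. The main theorem is stated in \S\ref{mr} and proved in \S\S\ref{morph}--\ref{delconj}. The two complements occupy \S\S\ref{const}--\ref{high}. An index of notation closes the paper.

\section{Realizations of motivic sheaves.}\label{real}

Our triangulated categories are stable $\infty$-categories, $\RHom$ is the mapping complex, and the six operations are derived. We write $X/n$ for the cone of multiplication by $n$ on $X$, and $X_\bQ$ for $X\otimes\bQ$. A map of complexes of abelian groups is a quasi-isomorphism if it is one after $\otimes\bQ$ and modulo every prime. Stratifications are finite and have smooth connected strata.

\subsection{\'Etale motives.}\label{mot}
The category $DM(S;A)$ is the thick subcategory of all \'etale motives generated by the $f_\sharp A(n)$ with $f$ smooth. We use the following facts (\cite{ay2}, \cite{cd}, \cite{rt1}).

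(M1) The six operations preserve geometric motives over varieties and commute with extension of the ground field. Motives satisfy \'etale hyperdescent. \emph{Continuity}: $DM(\lim S_\alpha;A)=\colim DM(S_\alpha;A)$ for cofiltered systems with affine transition maps, all schemes being noetherian of finite dimension.

(M2) If $M$ is geometric, then $\Hom(M,X)\otimes\bQ=\Hom(M_\bQ,X_\bQ)$. \emph{Rigidity}: motives $X$ with $X_\bQ=0$ are the same as complexes of \'etale sheaves on $S$ with torsion cohomology. The geometric ones are the bounded constructible complexes.

Let $DM_{\ho}(S;\bQ)$ be the thick subcategory generated by the $f_\sharp\bQ$ with $f$ smooth. Let $DM_1(S;\bQ)$ be generated by those with $f$ of relative dimension $\leq1$. Let $DM_{\co}(S;\bQ)$ be generated by the $f_*\bQ(1)$ with $f$ proper; note the twist, which is absent in \cite{pl}. We call their objects \emph{homological motives}, \emph{1-motives} and \emph{cohomological motives}. An object $M$ of $DM(S;\bZ)$ has one of these properties, by definition, if $M_\bQ$ has it. In particular, torsion geometric motives are 1-motives.

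(M3) (\cite{pl}, \S\S1, 3) All three classes are stable under pullback. Cohomological motives are stable under $f_*$ and $f_!$ for all $f$, and under $u^!$ for immersions $u$. Homological motives are stable under $f_\sharp$ for smooth $f$, and 1-motives under $u_!$. The category $DM_1(S;\bQ)$ is also generated by the $f_*\bQ(1)$ with $f$ proper of relative dimension $\leq 1$. Its inclusion in $DM_{\co}(S;\bQ)$ has a right adjoint.

\subsection{Hodge realization.}\label{hodge}
For a complex variety $S$ put
$$D(S;\bZ)=D^b(MHM(S))\times_{D^b_c(S(\bC),\bQ)}D^b_c(S(\bC),\bZ).$$
Let $D(S;\bQ)\subset D^b(MHM(S))$ be the thick subcategory generated by the image of $D(S;\bZ)$. It consists of the complexes whose cohomology sheaves admit $\bZ$-lattices on the strata of some stratification. Morphisms of constructible complexes commute with $\otimes\bQ$, so $\Hom(K,K')\otimes\bQ=\Hom(K_\bQ,K'_\bQ)$ for $K,K'\in D(S;\bZ)$.

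We give $D(S;A)$ the ordinary (not the perverse) $t$-structure and call the objects of its heart \emph{Hodge sheaves}. On a smooth variety, the locally constant rational Hodge sheaves are the admissible graded-polarizable variations of mixed Hodge structure that admit a lattice (\cite{s2}, Theorem 3.27). We call them \emph{variations}. The subcategories $D_{\ho}$, $D_{\co}$ and $D_1=D_{\ho}\cap D_{\co}$ were defined in the introduction. Their objects are called homological, cohomological and \emph{1-motivic}.

Tubach \cite{t1} constructed a realization of rational motives in $D^b(MHM)$ which commutes with the six operations and lifts the Betti realization $B$ of \cite{ay1}. Together with the integral functor $B$ and base change to $\bC$, it gives
$$R:DM(S;A)\to D(S_\bC;A),$$
again compatible with the six operations (\cite{rt2}). On torsion motives $B$ is analytification. The stalks of $R(f_\sharp\bQ)$, for $f$ smooth, are the homology of the fibres of $f$. Those of $R(f_*\bQ)$, for $f$ proper, are their cohomology. These groups carry Deligne's mixed Hodge structures (\cite{s3}). Hence $R$ respects the three subcategories (\cite{d3}, 8.2.4).

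\begin{lm}\label{lattice}
Let $\cT\subset D(S;\bZ)$ be a thick subcategory containing the torsion complexes. If $K_\bQ$ lies in the thick subcategory generated by the image of $\cT$, then $K\in\cT$.
\end{lm}
\begin{proof}
The object $K_\bQ$ is a direct summand of $K'_\bQ$ for some $K'\in\cT$. Clearing denominators, we get $b:K\to K'$ and $a:K'\to K$ with $ab$ a nonzero integer. Then $K'\to K\oplus cone(b)$ is a rational isomorphism, so its cone is torsion.
\end{proof}

\subsection{The adjoints.}\label{adj}
For $M\in DM_{\ho}(S;A)$ and $P\in DM_{\co}(S;A)$, define a pro-object $\LAlb M$ and an ind-object $\RPic P$ of $DM_1(S;A)$ by
$$\RHom(\LAlb M,N)=\RHom(M,N),\qquad \RHom(N,\RPic P)=\RHom(N,P)$$
for all 1-motives $N$. Here $\RHom$ out of a pro-object, or into an ind-object, is the colimit of the termwise complexes. Both constructions commute with termwise rationalization, by (M2) and because integral 1-motives generate $DM_1(S;\bQ)$. Define $\bLAlb$ and $\bRPic$ in the same way. The universal properties give morphisms
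\begin{equation}\label{exch}
\bLAlb\circ R\to R\circ\LAlb,\qquad R\circ\RPic\to\bRPic\circ R.
\end{equation}

\subsection{$\ell$-adic realization.}\label{ladic}
Let $S$ be a $k$-variety and $F$ a Hodge sheaf on $S_\bC$. A \emph{$k$-structure} on $F$ consists, for every prime $\ell$, of a constructible $A\otimes\bZ_\ell$-sheaf on $S$ and an isomorphism of its analytification with $F\otimes\bZ_\ell$. The $\ell$-adic realization puts a $k$-structure on $H^i(RX)$ for each $X\in DM(S;A)$, compatibly with the operations (\cite{ay2}, \cite{cd}, \cite{rt2}).

A morphism is \emph{defined over $k$} if for every $\ell$ it comes from a morphism of the sheaves on $S$. By the comparison theorem this means invariance under $Gal(\ok/k)$, so it can be checked on the strata of a stratification of $S$. Kernels and cokernels of such morphisms inherit $k$-structures, and so do pullbacks and direct images. A torsion Hodge sheaf with a $k$-structure is the realization of a torsion 1-motive over $S$.

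\subsection{Deligne 1-motives.}\label{del}
A Deligne 1-motive over $S$ is a complex $\bM=[L\xrightarrow{u}G]$, where $L$ is an \'etale locally constant lattice and $G$ is an extension of an abelian scheme by a torus. We regard it as a complex of sheaves on smooth $S$-schemes, with $L$ in degree $0$, and write $\Tot(\bM)$ for the associated motive. The motive $\Tot(\bM)_\bQ$ belongs to $DM_1(S;\bQ)$ (\cite{pl}, \S2).

Let $\fg$ be the Lie algebra of $G$. The local system $T_\bZ(\bM)=L\times_G\fg$ on $S(\bC)$ is formed using the exponential map. Its stalk at $s$ carries Deligne's mixed Hodge structure $T^{Hodge}(\bM_s)$. In it, $W_{-1}=H_1(G_s)$, $W_{-2}$ is the first homology of the torus, and $F^0$ is the kernel of the map to $\fg_s$ (\cite{d3}, 10.1.3).

(M4) Let $E$ be a field of characteristic $0$. The category $\cM_1(E)_\bQ$ of Deligne 1-motives up to isogeny is abelian, of homological dimension $\leq1$, and $\Tot$ induces an equivalence $D^b(\cM_1(E)_\bQ)\simeq DM_1(E;\bQ)$ (\cite{o}). For $M'\in DM_{\ho}(E;\bQ)$, the inner Hom from $M'$ to $\bQ(1)$ in the category of effective motives belongs to $DM_1(E;\bQ)$ (\cite{bk}, \S6).

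\section{Proofs}

\subsection{The functor $\bRPic$.}\label{hpic}
In this subsection varieties are complex. We take $A=\bQ$ unless stated otherwise.

\begin{lm}\label{weights}
Let $V$, $V'$ be variations on a smooth variety $T$, of weights $\leq w$ and $\geq w$ respectively. Then $\Hom(V,V'[n])=0$ for $n\neq0$.
\end{lm}
\begin{proof}
The mixed Hodge structure $H^q=H^q(T,V^\vee\otimes V')$ has weights $\geq q$ (\cite{s2}, 4.5.2). There is an exact sequence
\begin{equation}\label{abs}
0\to\Ext^1(\bQ,H^{n-1})\to\Hom(V,V'[n])\to\Hom(\bQ,H^n)\to0,
\end{equation}
with outer terms computed in graded-polarizable mixed Hodge structures. The right term vanishes for $n\ne 0$. An extension of $\bQ$ by a structure of weights $\geq0$ splits, since its $W_0$ is pure and polarizable. So the left term always vanishes.
\end{proof}

\begin{lm}\label{stable}
For an immersion $u$, the functors $u_*$ and $u^!$ preserve $D_{\co}$.
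\end{lm}
\begin{proof}
We use right $\mathcal D$-modules, with the Hodge filtration indexed as in \cite{s1}. Let $\cP$ be the class of complexes all of whose perverse cohomology modules have $F_{-1}=0$. This condition is local and independent of the embedding in a smooth variety. It is stable under cones, by strictness, and under direct image by closed immersions.

Let $i$ be the inclusion of the zero locus of a function $g$, let $j$ be that of its complement, and let $\cN\in\cP$ be a module on the appropriate space. The $\mathcal D$-module of $j_*\cN$ has no $g$-torsion, so $j_*\cN\in\cP$. Up to shifts, $i_*i^*\cN$ and $i_*i^!\cN$ are the cones of
$$\psi_{g,1}\cN\to\phi_{g,1}\cN\qquad\text{and}\qquad\phi_{g,1}\cN\to\psi_{g,1}\cN(-1)$$
(\cite{s2}, 2.24). For each of these three modules, $F_{-1}$ is a subquotient of $F_{-1}$ of the direct image of $\cN$ under the graph of $g$ (\cite{s1}, 5.1.3). Thus $i^*$ and $i^!$ preserve $\cP$, and by localization so does $j_!$. Locally, a closed immersion is a composite of such maps $i$, and an open subset is a finite union of principal ones. Hence $\cP$ is stable under $u^*,u^!,u_*,u_!$ for every immersion $u$.

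The same is true of the class $\cP'$ of complexes $K$ with $\bD(K(-1))\in\cP$, where $\bD$ is Verdier duality. In particular, membership in $\cP'$ can be tested on strata. For a variation $V$ on a smooth variety $T$, the module underlying $\bD(V(-1))$ has $F_p=\omega_T\otimes F^{1-p}V^\vee$. So $V\in\cP'$ if and only if $F^2V^\vee=0$, that is, if and only if $V$ is cohomological. Therefore $\cP'=D_{\co}$.
\end{proof}

\begin{pr}\label{hodgepic}
\begin{enumerate}[(a)]
\item For $A=\bZ$ or $\bQ$, every cohomological Hodge sheaf $F$ has a largest 1-motivic subobject $F_{(1)}$.
\item For $A=\bQ$, the functor $\bRPic$ takes values in $D_1(S;\bQ)$. If $S$ is smooth and all $H^iK$ are variations, then $H^i(\bRPic K)=(H^iK)_{(1)}$.
\end{enumerate}
\end{pr}
\begin{proof}
Call a complex $C$ \emph{orthogonal} if $\RHom(N,C)=0$ for all $N\in D_1$. This property is preserved by direct images.

Let $V$ be a cohomological variation on a smooth variety. Let $V_{(1)}$ be its largest 1-motivic subvariation and put $C=V/V_{(1)}$. Then $C$ has no nonzero 1-motivic subvariation, even on an open subset, because subvariations extend from dense open subsets. Since $W_{-1}V\subset V_{(1)}$, the weights of $C$ are $\geq0$.

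We claim that $C$ is orthogonal. The category $D_1$ is generated by the objects $u_!N$, where $u$ is the inclusion of a smooth connected subvariety $T$ and $N$ is a 1-motivic variation on $T$. If $T$ has codimension $c$, then
$$\Hom(u_!N,C[n])=\Hom(N,C|_T(-c)[n-2c]).$$
As $N$ has weights $\leq0$, this group vanishes for $n\neq2c$ by Lemma \ref{weights}. For $n=2c$ it vanishes by weights if $c>0$, and by the previous paragraph if $c=0$. Thus $\bRPic V=V_{(1)}$. By truncation, (b) follows for complexes whose cohomology sheaves are variations.

For general $K\in D_{\co}(S;\bQ)$ we use noetherian induction and the usual gluing argument (compare \cite{va}). Choose a nonempty smooth open $j:U\to S_{red}$ on which the $H^iK$ are variations, with complement $i:Z\to S$. Let $C_U$ be the cone of $\bRPic(j^*K)\to j^*K$, and let $K'$ be the fibre of $K\to j_*C_U$. By Lemma \ref{stable}, $i^*K'$ is cohomological. By induction it maps to an orthogonal complex $C_Z$ with 1-motivic fibre. Let $N$ be the fibre of $K'\to i_*C_Z$. Both $j^*N$ and $i^*N$ are 1-motivic. The cone of $N\to K$ is an extension of $j_*C_U$ by $i_*C_Z$, hence orthogonal. So $N=\bRPic K$.

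For (a) with $A=\bQ$, choose strata $u_T:T\to S$ on which $F$ is a variation. Then
\begin{equation}\label{formula}
F_{(1)}=\ker\Big(F\to\bigoplus_T H^0u_{T*}\big(F|_T/(F|_T)_{(1)}\big)\Big).
\end{equation}
Indeed, this kernel is 1-motivic on each stratum, and by the claim it contains every 1-motivic subobject. For $A=\bZ$ take the preimage of $(F_\bQ)_{(1)}$.
\end{proof}

\subsection{The main theorem.}\label{mr}

\begin{Th}\label{main}
Let $S$ be a variety over $k\subset\bC$, and let $A$ be $\bZ$ or $\bQ$.
\begin{enumerate}[(a)]
\item For a Deligne 1-motive $\bM$ over $S$, the motive $\Tot(\bM)$ lies in $DM_1(S;\bZ)$. Its realization is a Hodge sheaf whose underlying sheaf is naturally isomorphic to $T_\bZ(\bM)$. This isomorphism identifies the stalk at each $s\in S(\bC)$ with $T^{Hodge}(\bM_s)$.
\item If $k=\bC$, then $R:DM_1(S;A)\to D_1(S;A)$ is an equivalence.
\item The morphisms (\ref{exch}) are isomorphisms:
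$$\bLAlb\circ R\iso R\circ\LAlb,\qquad R\circ\RPic\iso\bRPic\circ R.$$
\item For $P\in DM_{\co}(S;\bZ)$ and $i\in\bZ$, the subsheaf $H^i(RP)_{(1)}$ of $H^i(RP)$ is defined over $k$. There is a 1-motive $\Pic^i(P)\in DM_1(S;\bZ)$ with an isomorphism, defined over $k$,
$$R(\Pic^i(P))\simeq H^i(RP)_{(1)}.$$
This pair is unique up to unique isomorphism and is functorial in $P$.
\end{enumerate}
\end{Th}

We prove (b), (c), (a) and (d), in this order.

\subsection{Morphisms from homological to cohomological motives.}\label{morph}

\begin{pr}\label{key}
Let $k=\bC$, $M\in DM_{\ho}(S;A)$ and $P\in DM_{\co}(S;A)$. Then $\RHom(M,P)\to\RHom(RM,RP)$ is a quasi-isomorphism.
\end{pr}
\begin{proof}
Let $f:X\to S$ be smooth and let $a:X\to\Spec\bC$ be the structure map. For every geometric motive $P$ we have
\begin{equation}\label{topoint}
\RHom(f_\sharp A(n),P)=\RHom(A,a_*f^*P(-n)),
\end{equation}
and likewise for the realizations. If $P$ is torsion, then $a_*f^*P(-n)$ is a complex of abelian groups with finite cohomology. The right side is this complex, both before and after realization. So the map in the proposition is a quasi-isomorphism modulo every prime, and we may take $A=\bQ$.

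By (\ref{topoint}) with $n=0$ and (M3), we may assume that $S=\Spec\bC$ and $M=\bQ$. By resolution of singularities we may assume that $P=a_*\bQ(1)$ with $X$ smooth, projective and connected. We must show that the maps
$$r:H^n_{mot}(X,\bQ(1))\to H^n_{abs}(X):=\Hom_{D(X;\bQ)}(\bQ,\bQ(1)[n])$$
induced by $R$ are bijective. They are defined, and natural, for all smooth $X$. The source is $\mathcal O(X)^*\otimes\bQ$ for $n=1$, is $\Pic(X)\otimes\bQ$ for $n=2$, and is zero otherwise.

For projective $X$ the target vanishes when $n\neq1,2$, by (\ref{abs}) and the weight argument following it. For $n=1,2$ there are classical natural maps $c$ with the same source and target: the Kummer class and the first Chern class (\cite{bei}, \cite{s3}). They are bijective for projective $X$. For $n=1$ this is the equality $\Ext^1(\bQ,\bQ(1))=\bC^*\otimes\bQ$. For $n=2$ it is the Lefschetz $(1,1)$ theorem together with the isomorphism $\Pic^0(X)\otimes\bQ\simeq\Ext^1(\bQ,H^1(X)(1))$.

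It remains to see that in each degree $r$ is a nonzero rational multiple of $c$. The classes in $H^1_{abs}(\bG_m)$ that vanish at $1$ form a line. It contains $r(t)$ and $c(t)$, where $t$ is the coordinate. We have $r(t)\neq0$, because $t$ defines a split epimorphism from the motive of $\bG_m$ onto $\bQ(1)[1]$. Every unit is a pullback of $t$, which settles $n=1$. Similarly, $H^2_{abs}(\bP^N)\simeq H^2_{abs}(\bP^1)$ is a line for $N\geq1$, and $r(\mathcal O(1))\neq0$. Since $\Pic(X)$ is generated by pullbacks of $\mathcal O(1)$, this settles $n=2$.
\end{proof}

\subsection{Proof of (b).}
A 1-motive is both homological and cohomological. So $R$ is fully faithful on $DM_1(S;A)$ by Proposition \ref{key}. Since $DM_1(S;A)$ is idempotent complete, its essential image is a thick subcategory of $D_1(S;A)$.

Let $A=\bQ$. By (M3), localization and noetherian induction, it suffices to show that a given object of $D_1(S;\bQ)$ lies in the image over some nonempty open set. Using truncations and the weight filtration, we reduce to a pure 1-motivic variation $V$ on a smooth connected variety $U$, which we may shrink.

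If $V$ has weight $0$, its monodromy preserves a lattice and a definite form, and so is finite. Then $V$ is a summand of $R(e_*\bQ)$ for a finite \'etale map $e$. In the same way, a variation of weight $-2$ is a summand of $R(e_*\bQ(1))$. Both $e_*\bQ=e_\sharp\bQ$ and $e_*\bQ(1)$ are 1-motives.

If $V$ has weight $-1$, it is the first homology of an abelian scheme over $U$ (\cite{d2}, 4.4.3). The generic fibre is a quotient of a Jacobian. After shrinking $U$, there is therefore a smooth projective curve $f:C\to U$ such that $V$ is a quotient, and hence a summand, of $H_1(C/U)$. By the decomposition theorem (\cite{s2}, 4.5.4), $H_1(C/U)[1]$ is a summand of $R(f_\sharp\bQ)$.

For $A=\bZ$ the image contains all torsion complexes, by rigidity and the Riemann existence theorem. Lemma \ref{lattice} completes the proof. \qed

\subsection{Base change and the proof of (c).}\label{bc}

\begin{pr}\label{factor}
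For $M\in DM_{\ho}(S;A)$ and $P\in DM_{\co}(S;A)$, the maps
$$\RHom(M,\RPic P)\longrightarrow\RHom(M,P)\longleftarrow\RHom(\LAlb M,P)$$
are quasi-isomorphisms.
\end{pr}
\begin{proof}
Let $A=\bQ$, so that $\RPic P$ is a 1-motive by (M3). For the first map we must show that $\RPic P=0$ implies $\RHom(M,P)=0$ for all homological $M$.

Over a field, $P=M'^\vee(1)$ with $M'$ homological, and $\RHom(M,P)=\RHom(M\otimes M',\bQ(1))$. By the cancellation theorem and (M4), this functor of $M$ is represented by a 1-motive. That 1-motive must be $\RPic P$, which proves the assertion.

In general, let $\eta$ be a generic point of $S$. Smooth curves over $\eta$ spread out to smooth curves over $S$, so $\RPic(P_\eta)=0$ by continuity. Hence any morphism $\alpha:M\to P[n]$ vanishes at $\eta$, and therefore on an open neighbourhood of $\eta$. Let $i$ be the inclusion of the complement. Then $\alpha$ comes from $\Hom(i^*M,i^!P[n])$. The motive $i^!P$ is cohomological, and $\RPic(i^!P)=0$ because $i_*$ preserves 1-motives. By noetherian induction, $\alpha=0$.

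For the second map, we now have
$$\RHom(\LAlb M,P)=\RHom(\LAlb M,\RPic P)=\RHom(M,\RPic P)=\RHom(M,P).$$

For $A=\bZ$ both maps are rational quasi-isomorphisms by the above. Modulo $p$, the first is the corresponding map for $P/p$, and the second is the corresponding map for $M/p$. These two objects are 1-motives, so there is nothing to prove.
\end{proof}

\begin{cor}\label{basechange}
Pullback along $\pi:S_\bC\to S$ commutes with $\LAlb$ and $\RPic$.
\end{cor}
\begin{proof}
We have $S_\bC=\lim S\times Y$, where $Y$ runs over the spectra of smooth $k$-subalgebras of $\bC$. Write $p:S\times Y\to S$ for the projection. By continuity, a 1-motive $N$ over $S_\bC$ comes from a compatible system of 1-motives $N_Y$ over $S\times Y$. For $X\in DM(S;A)$ we get
\begin{equation}\label{cont}
\begin{aligned}
\RHom(N,\pi^*X)&=\colim_Y\RHom(p_\sharp N_Y,X),\\
\RHom(\pi^*X,N)&=\colim_Y\RHom(X,p_*N_Y).
\end{aligned}
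\end{equation}
The first formula extends to ind-objects $X$ and the second to pro-objects. The motive $p_\sharp N_Y$ is homological and $p_*N_Y$ is cohomological. Proposition \ref{factor} therefore gives
$$\RHom(N,\pi^*\RPic P)=\RHom(N,\pi^*P),\quad \RHom(\pi^*\LAlb M,N)=\RHom(\pi^*M,N).$$
These are the required universal properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
By the corollary we may assume that $k=\bC$. For a 1-motive $N$, Proposition \ref{key} gives
$$\RHom(R\LAlb M,RN)=\RHom(\LAlb M,N)=\RHom(M,N)=\RHom(RM,RN).$$
By (b), every object of $D_1$ is of the form $RN$. Hence $R\LAlb M$ has the universal property of $\bLAlb(RM)$. The same argument with the variables exchanged applies to $\RPic$.
\end{proof}

\subsection{Computation of $R\circ\Tot$.}\label{tot}
We prove (a). Resolutions of the kind used here were applied to the same problem in \cite{vol} and \cite{ahp}.

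By a theorem of Breen and Deligne, every abelian sheaf $H$ has a functorial resolution by finite sums of sheaves $\bZ[H^r]$ (\cite{sc}, Theorem 4.5). Applying this to $L$ and $G$, we see that the derived pullback of the complex $\bM$ under a base change, or under analytification, is represented by the pullbacks of $L$ and $G$. In particular, $\Tot$ commutes with base change.

The functor $B$ is analytification, followed by the identification of sheaves on smooth analytic spaces over $S(\bC)$, localized with respect to the disc, with sheaves on $S(\bC)$ (\cite{ay1}, Th\'eor\`eme 1.8). Consider the maps of complexes of analytic sheaves
\begin{equation}\label{exp}
[L\to G]\longleftarrow[T_\bZ(\bM)\to\fg]\longrightarrow T_\bZ(\bM).
\end{equation}
The first is a quasi-isomorphism. The second becomes invertible after localization, because scalar multiplication contracts $\fg$. This gives a natural isomorphism $B\Tot(\bM)\simeq T_\bZ(\bM)$.

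Next we check that $X=\Tot(\bM)$ is geometric. The motive $X_\bQ$ is a summand of the rationalization of an integral 1-motive. The cone of the complementary idempotent is $X_\bQ\oplus X_\bQ[1]$. By (M2) we obtain $N\in DM_1(S;\bZ)$ and a morphism $N\to X\oplus X[1]$ whose cone $C$ is a complex of torsion \'etale sheaves. Its analytification $BC$ is bounded and constructible, with finitely generated stalks. So $C$ is killed by an integer $m>0$, and is a summand of $C/m$. Now $X/m$ is represented by a finite \'etale group scheme and $N/m$ is constructible. Hence $C$ is geometric, and $X\in DM_1(S;\bZ)$.

To identify the Hodge structures on the stalks we may take $S=\Spec\bC$. We follow \cite{vol}, \S3.8. Let $\Sigma\subset L$ consist of $0$ and a basis, and let $H_1(G,\Sigma)$ be the homology of the cone of $u:\Sigma\to G$. The complex of reduced motives $[\tilde\bZ[\Sigma]\to\tilde\bZ[G]]$ maps to $[L\to G]$ by summation. This gives a morphism of mixed Hodge structures
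$$\theta:H_1(G,\Sigma)\to H^0R\Tot(\bM).$$
The source is generated by the paths $\tau\mapsto\exp(\tau v)$, $0\leq\tau\leq1$, from $0$ to $u(e)$, where $e\in\Sigma$ and $\exp v=u(e)$. Lifting such a path to $\fg$ in (\ref{exp}) shows that $\theta$ sends it to $(e,v)\in T_\bZ(\bM)$. Thus $\theta$ is bijective, and so is an isomorphism of mixed Hodge structures.

On $H_1(G,\Sigma)$ we have $W_{-1}=H_1(G)$, and $W_{-2}$ is the first homology of the torus. The space $F^1H^1(G,\Sigma)$ consists of the logarithmic 1-forms on $G$, which are the invariant ones. Its annihilator $F^0H_1(G,\Sigma)$ is therefore carried by $\theta$ to the kernel of $T_\bZ(\bM)\otimes\bC\to\fg$. These are Deligne's filtrations. \qed

\subsection{Proof of (d).}\label{delconj}

\begin{lm}\label{descent}
Let $N\in DM_1(S;A)$ and $P\in DM_{\co}(S;A)$. Suppose that $RN$ is a Hodge sheaf and that $RP$ lies in degrees $\geq0$. Then
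$$\Hom(N_\ok,P_\ok)\iso\Hom(RN,H^0RP),$$
and $R$ identifies $\Hom(N,P)$ with the group of morphisms defined over $k$.
\end{lm}
\begin{proof}
We use the second formula of (\ref{cont}), which holds for all geometric motives, for the extension $\ok\subset\bC$. Each $Y$ is now connected and has a rational point. So base change from $\ok$ to $\bC$ is injective on morphisms. Moreover, the cone of $\RHom(N_\ok,P_\ok)\to\RHom(N_\bC,P_\bC)$ is $\colim_Y\RHom(N_\ok,P_Y)$, where $P_Y$ is the cone of the split monomorphism $P_\ok\to p_*p^*P_\ok$.

The motive $P_Y$ is cohomological. Since $Y(\bC)$ is connected, $RP_Y$ lies in degrees $\geq1$. By injectivity and Proposition \ref{key}, $\Hom(N_\ok,P_Y[m])=0$ for $m\leq0$. Consequently
$$\Hom(N_\ok,P_\ok[m])=\Hom(RN,RP[m])\qquad(m\leq0).$$
For $m=0$ this is the first assertion. For $m<0$ the groups vanish, so \'etale hyperdescent identifies $\Hom(N,P)$ with the Galois invariants in $\Hom(N_\ok,P_\ok)$. Invariance can be tested on the $\ell$-adic realizations, which are equivariant and jointly injective on this group.
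\end{proof}

The lemma gives the uniqueness and functoriality in (d). For existence, put $F=H^i(RP)$ and $G=F_{(1)}$.

\emph{Step 1: the subsheaf $G$ is defined over $k$.} Let $Z\subset S$ be an integral closed subvariety with generic point $\eta$. By (M3) and (M4), the fibre of $\RPic(P_\bQ|_Z)$ at $\eta$ is a finite sum $\bigoplus_q\Tot(\bM^q)_\bQ[-q]$. This decomposition spreads out to a dense open $T\subset Z$. We may take $T$ smooth and such that the cohomology sheaves of $RP_\bQ$ are variations on $T_\bC$. The functor $\RPic$ commutes with restriction to $T$, since extension by zero preserves 1-motives. By (a), (c) and Proposition \ref{hodgepic}, the morphism $\Tot(\bM^i)_\bQ[-i]\to P_\bQ|_T$ induces an isomorphism
\begin{equation}\label{generic}
R\Tot(\bM^i)_\bQ\iso(F_\bQ|_T)_{(1)}.
\end{equation}
So the subsheaf on the right is defined over $k$. Stratify $S$ by such subvarieties $T$. Formula (\ref{formula}) shows that $G_\bQ$, and hence $G$, is defined over $k$.

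\emph{Step 2: near $\eta$, the sheaf $G_\bQ|_Z$ comes from a Deligne 1-motive.} Consider the abelian category of variations with $k$-structure on dense open subsets of $Z$, up to shrinking. The functor $t=R\Tot(-)_\bQ$ from $\cM_1(k(\eta))_\bQ$ to this category is exact. It is fully faithful by (M4), continuity and Lemma \ref{descent}. By (\ref{generic}), $G_\bQ$ defines a subobject of $t(\bM^i)$. So it suffices to show that every subobject $V\subset t(\bM)$ is of the form $t(\bM')$ with $\bM'\subset\bM$.

We use induction on the rank of $V$. Let $V'=V\cap t(W_w\bM)$ be the first nonzero step of its weight filtration. Then $V'$ embeds in the pure polarizable variation $t(\Gr^W_w\bM)$. Choose a projector of this variation onto $V'$. By Lemma \ref{descent} it is motivic over $\ok$, so it has finitely many Galois conjugates. These are again projectors onto $V'$, as one sees $\ell$-adically. Their average is a projector onto $V'$ defined over $k$. By full faithfulness, $V'=t(\bM'')$ for some $\bM''\subset\bM$. Apply the induction hypothesis to $V/V'\subset t(\bM/\bM'')$ and take the preimage in $\bM$.

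\emph{Step 3: the lattice.} After shrinking $T$ and clearing denominators, Step 2 gives a Deligne 1-motive $\bM'$ over $T$ and a rational isomorphism $G|_T\to R\Tot(\bM')$. It is defined over $k$, since this holds rationally and the target is torsion free. Let $m>0$ kill the torsion of $G$. Then
$$G|_T\to R\Tot(\bM')\oplus(G/mG)|_T$$
is injective, and its cokernel $Q$ is torsion. The sheaves $(G/mG)|_T$ and $Q$ have $k$-structures, so they are realizations of torsion 1-motives over $T$. By Lemma \ref{descent}, the surjection onto $Q$ is the realization of a morphism of 1-motives. Its fibre $N_T\in DM_1(T;\bZ)$ satisfies $RN_T\simeq G|_T$ over $k$.

\emph{Step 4: gluing.} We show by noetherian induction that for every closed $Z\subset S$ there is $N_Z\in DM_1(Z;\bZ)$ with $RN_Z\simeq G|_Z$ over $k$. Step 3 provides $N_T$ on a nonempty open $j:T\to Z$. Induction provides $N_{Z'}$ on the complement $\iota:Z'\to Z$.

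The sheaf $G|_Z$ is the fibre product of $j_*(G|_T)$ and $\iota_*(G|_{Z'})$ over $\iota_*\iota^*j_*(G|_T)$, formed with the adjunction map $g:G|_{Z'}\to\iota^*j_*(G|_T)$. By Step 1, $H^0(g)$ is defined over $k$. The motive $\iota^*j_*N_T$ is cohomological and its realization lies in degrees $\geq0$. So Lemma \ref{descent} lifts $g$ to a morphism $N_{Z'}\to\iota^*j_*N_T$. Put
$$N_Z=j_*N_T\times_{\iota_*\iota^*j_*N_T}\iota_*N_{Z'}.$$
This motive restricts to $N_T$ and to $N_{Z'}$, so it is a 1-motive. The resulting isomorphism $RN_Z\simeq G|_Z$ is defined over $k$ on $T$ and on $Z'$, hence on $Z$.

Taking $\Pic^i(P)=N_S$ completes the proof of Theorem \ref{main}. \qed

\subsection{When $\LAlb$ is a 1-motive.}\label{const}
Let $k=\bC$ and $M\in DM_{\ho}(S;\bQ)$. For $s\in S(\bC)$ put
$$\rho_M(s)=\sum_i\dim\Hom_{MHS}\big(\Gr^W_{-2}H^i(RM)_s,\bQ(1)\big).$$
If $M$ is the motive of a smooth projective family $X\to S$, this is the Picard number of $X_s$.

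\begin{Th}\label{crit}
The pro-object $\LAlb M$ is isomorphic to an object of $DM_1(S;\bQ)$ if and only if $\rho_M$ is a constructible function.
\end{Th}
\begin{proof}
By Theorem \ref{main}(b) and (c), we may replace $\LAlb M$ by $\bLAlb K$, where $K=RM$.

The functor $\bLAlb$ commutes with taking the stalk at $s$, because $s_*$ preserves $D_1$. Over a point it replaces each cohomology group by its largest 1-motivic quotient (\cite{vol}, Proposition 3.1). So the total dimension of the stalk of $\bLAlb K$ at $s$ is
$$\rho_M(s)+\sum_i\dim\big(H^i(K)_s/W_{-2}\big).$$
The sum is a constructible function of $s$. This proves necessity.

Conversely, choose strata $u:T\to S$ on which $\rho_M$ is constant and the $H^iK$ are variations. Then $K$ is an iterated extension of shifts of objects $u_!V$, where $V$ runs over the simple constituents of these variations. It suffices to show that $\bLAlb(u_!V)$ is constant. This is clear if $V$ is 1-motivic.

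Otherwise $V$ is pure of weight $\leq-2$, and we claim that no stalk of $V$ has a nonzero 1-motivic quotient. Only weight $-2$ needs an argument. The local flat sections of $V$ that are of type $(-1,-1)$ everywhere form a subvariation, which is zero by simplicity. By Baire's theorem, a very general stalk of $V$ then has no rational class of this type. So the very general value of $\rho_M$ on $T$ is the contribution of the 1-motivic constituents, and that contribution is the same at every point. As $\rho_M$ is constant on $T$, the variation $V$ contributes nothing at any point. This proves the claim.

We conclude by showing that $\bLAlb(u_!V)=0$. For $N\in D_1$ we have $\RHom(u_!V,N)=\RHom(V,u^!N)$. By Lemma \ref{stable} and localization, $u^!N$ is an iterated extension of shifts of objects $v_*V'$. Here $v:T'\to T$ is the inclusion of a smooth subvariety and $V'$ is a cohomological variation, so that $V'$ has weights $\geq-2$. By Lemma \ref{weights}, $\Hom(V|_{T'},V'[n])=0$ for $n\neq0$. For $n=0$, the image of a morphism is both homological and cohomological, hence zero by the claim.
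\end{proof}

For example, let $E\to S$ be a non-isotrivial elliptic curve over a smooth curve, and let $M$ be the motive of $E\times_SE$. Then $\rho_M$ equals $4$ on a countably infinite set and $3$ elsewhere, so $\LAlb M$ is not constant. It follows that the inclusion of the cocomplete categories considered in \cite{pl} has no left adjoint over $S$ either, since such an adjoint would preserve compact objects.

\subsection{Remark: $n$-motives for $n\geq2$.}\label{high}
Take $S=\Spec\bC$ and $A=\bQ$, and write $M(X)$ for the homological motive of $X$. Let $DM_n$ be the thick subcategory generated by the $M(X)$ with $X$ smooth projective of dimension $\leq n$. Let $D_n$ consist of the complexes with Hodge types $-n\leq p,q\leq0$. Denote by $L_n$ and $\overline L_n$ the pro-left adjoints of $DM_n\subset DM_{\ho}$ and $D_n\subset D_{\ho}$. The following is a consequence of Griffiths' observation that Abel--Jacobi maps need not be surjective.

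\begin{pr}\label{higher}
Let $n\geq2$ and let $Y$ be an abelian variety of dimension $n+1$. Then $\overline L_nRM(Y)\to RL_nM(Y)$ is not an isomorphism.
\end{pr}
\begin{proof}
Put $J=\Ext^1(H_{2n-1}(Y),\bQ(n))\subset\Hom(RM(Y),\bQ(n)[2n])$. Let $J'\subset J$ be the subgroup coming from the largest summand of $H_{2n-1}(Y)$ of type $\{(-n,1-n),(1-n,-n)\}$. As $h^{n+1,n-2}(Y)\neq0$, the group $J/J'$ is a nonzero complex torus tensored with $\bQ$. In particular it is uncountable.

Suppose that the map is an isomorphism. Then each $\alpha\in J$ factors as $\beta\circ R\varphi$, with $\varphi:M(Y)\to N$ and $N\in DM_n$. We use the Chow weight structure on $DM_n$ (\cite{bo}). The map $\varphi$ lifts to the part of $N$ built from Chow motives shifted by $[-j]$, $j\geq0$. For smooth projective $X$ and $j>0$ we have $\Hom(RM(X)[-j],\bQ(n)[2n])=0$, by (\ref{abs}). So on this part $\beta$ factors through the quotient with $j=0$. We may therefore take $N=M(X)$, with $X$ smooth projective of dimension $\leq n$.

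Zero-cycles span $H^{2n}(X,\bQ(n))$. Hence $\beta$ is the sum of a motivic class and an element of $\Ext^1(H_{2n-1}(X),\bQ(n))$. It follows that $\alpha\in R(CH^n(Y)_\bQ)+J'$. Algebraically trivial cycles come from curves by correspondences, so they map into $J'$. The group of cycles modulo algebraic equivalence is countable. Thus $J/J'$ is countable, a contradiction.
\end{proof}

\bigskip
{\bf Notation.} $DM$, $DM_{\ho}$, $DM_1$, $DM_{\co}$ \S\ref{mot}; $D$, $D_{\ho}$, $D_1$, $D_{\co}$, $R$, $B$, Hodge sheaf, variation \S\ref{hodge}; $\LAlb$, $\RPic$, $\bLAlb$, $\bRPic$ \S\ref{adj}; $k$-structure \S\ref{ladic}; $\Tot$, $T_\bZ$, $T^{Hodge}$, $\cM_1$ \S\ref{del}; $F_{(1)}$ \S\ref{hpic}; $\Pic^i$ \S\ref{mr}; $\rho_M$ \S\ref{const}.

\begin{thebibliography}{AHP}
\bibitem[AHP]{ahp} G. Ancona, A. Huber, S. Pepin Lehalleur, \emph{On the relative motive of a commutative group scheme}, Algebr. Geom. 3 (2016).
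\bibitem[Ay1]{ay1} J. Ayoub, \emph{Note sur les op\'erations de Grothendieck et la r\'ealisation de Betti}, J. Inst. Math. Jussieu 9 (2010).
\bibitem[Ay2]{ay2} J. Ayoub, \emph{La r\'ealisation \'etale et les op\'erations de Grothendieck}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).
\bibitem[AB]{ab} J. Ayoub, L. Barbieri-Viale, \emph{Nori 1-motives}, Math. Ann. 361 (2015).
\bibitem[BK]{bk} L. Barbieri-Viale, B. Kahn, \emph{On the derived category of 1-motives}, Ast\'erisque 381 (2016).
\bibitem[BRS]{brs} L. Barbieri-Viale, A. Rosenschon, M. Saito, \emph{Deligne's conjecture on 1-motives}, Ann. of Math. 158 (2003).
\bibitem[Bei]{bei} A. Beilinson, \emph{Notes on absolute Hodge cohomology}, Contemp. Math. 55 (1986).
\bibitem[Ber]{ber} C. Bertolin, \emph{1-motives and admissible variations of mixed Hodge structures}, arXiv:2603.16545.
\bibitem[Bo]{bo} M. Bondarko, \emph{Weight structures vs. $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory 6 (2010).
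\bibitem[CD]{cd} D.-C. Cisinski, F. D\'eglise, \emph{\'Etale motives}, Compos. Math. 152 (2016).
\bibitem[D2]{d2} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).
\bibitem[D3]{d3} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).
\bibitem[O]{o} F. Orgogozo, \emph{Isomotifs de dimension inf\'erieure ou \'egale \`a un}, Manuscripta Math. 115 (2004).
\bibitem[PL]{pl} S. Pepin Lehalleur, \emph{Triangulated categories of relative 1-motives}, Adv. Math. 347 (2019); arXiv:1512.00266.
\bibitem[Ru]{ru} R. Ruimy, \emph{Deligne 1-motives with torsion and \'etale motives}, arXiv:2506.10637.
\bibitem[RT1]{rt1} R. Ruimy, S. Tubach, \emph{\'Etale motives of geometric origin}, arXiv:2405.07095.
\bibitem[RT2]{rt2} R. Ruimy, S. Tubach, \emph{Nori motives (and mixed Hodge modules) with integral coefficients}, arXiv:2407.01462.
\bibitem[S1]{s1} M. Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS 24 (1988).
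\bibitem[S2]{s2} M. Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990).
\bibitem[S3]{s3} M. Saito, \emph{Mixed Hodge complexes on algebraic varieties}, Math. Ann. 316 (2000).
\bibitem[Sc]{sc} P. Scholze, \emph{Lectures on condensed mathematics}, Bonn, 2019.
\bibitem[T1]{t1} S. Tubach, \emph{On the Nori and Hodge realisations of Voevodsky motives}, arXiv:2309.11999.
\bibitem[T2]{t2} S. Tubach, \emph{Artin motives in relative Nori and Voevodsky motives}, arXiv:2409.12841.
\bibitem[Va]{va} V. Vaish, \emph{Punctual gluing of $t$-structures and weight structures}, Manuscripta Math. 162 (2020).
\bibitem[Vo1]{vol} V. Vologodsky, \emph{Hodge realizations of 1-motives and the derived Albanese}, arXiv:0809.2830.
\bibitem[Vo2]{vol3} V. Vologodsky, \emph{Some applications of weight structures of Bondarko}, arXiv:1102.0579.
\end{thebibliography}

\end{document}
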